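\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\DZ}{\mathbb Z}
\newcommand{\DQ}{\mathbb Q}
\newcommand{\DR}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\HH}{\mathrm H}
\numberwithin{equation}{subsection}

\begin{document}

\title{A $q$-analogue of Premet's theorem on weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a root of unity in an arbitrary field, and let $\ell$ be the order of $q^2$. We show that for $\ell>6$ every simple module of Lusztig's quantum group with restricted highest weight has the same weights as the corresponding Weyl module. In the classical types and in $G_2$ it suffices that $\ell$ exceed the lacing number. The proof rests on a version of Petersen's $2$-factor theorem for root systems.
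\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simply connected simple algebraic group in characteristic $p$, and let $d\in\{1,2,3\}$ be the ratio of the squared root lengths. By Kempf's vanishing theorem, the induced module $\HH^0(\la)$ has the same character as the simple module of highest weight $\la$ in characteristic zero. Write $\Pi(\la)$ for its set of weights. The simple socle $L(\la)$ of $\HH^0(\la)$ can be much smaller, and its character is hard to compute.

Nevertheless, Premet [Pr] proved that no weight is lost: if $\la$ is restricted and $p>d$, the set of weights of $L(\la)$ is all of $\Pi(\la)$. Type $A$ had been treated by Suprunenko [S]. Together with Steinberg's tensor product theorem, this determines the weights of every simple module.

\subsection{}
Now consider Lusztig's quantum group over a field $k$ at a root of unity $q$. The modules $\HH^0(\la)$ and their simple socles $L(\la)$ were constructed in [APW] and [AW]. Ryom-Hansen [RH] proved Kempf vanishing for them, including the mixed case with $q$ of order below the Coxeter number. Thus $\HH^0(\la)$ again has the weights $\Pi(\la)$, and one asks whether $L(\la)$ has them too.

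For a complex root of unity of odd prime order $p>d$, this follows from Premet's theorem by reduction modulo $p$. That argument is not available for composite orders or in the mixed case. Lusztig's character formula, where it applies, is an alternating sum and does not show which multiplicities are non-zero. I have found no answer in the literature for these cases.

\subsection{}
Let $\ell$ be the order of $q^2$. We assume throughout that $\ell>d$ and that the type and $\ell$ do not form one of the following ten pairs:
\begin{equation}\label{excl}
(E_6;\,2),\qquad (E_7;\,2,3),\qquad (E_8;\,2,3,4,5),\qquad (F_4;\,3,4,6).
\end{equation}
In particular every $\ell>6$ is allowed. There is no condition on $k$, on the parity of $\ell$, or on the size of $\ell$ relative to the rank.

\medskip\noindent
{\bf Theorem.} {\it If $\la$ is restricted, the set of weights of the simple quantum group module $L(\la)$ is $\Pi(\la)$.}
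\medskip

The condition $\ell>d$ corresponds to Premet's condition $p>d$. It cannot simply be dropped: in type $G_2$ with $\ell=2$, the head of the $7$-dimensional Weyl module has no zero weight. For the ten pairs \eqref{excl} the method falls short, and I have neither a general proof nor a counterexample.

\subsection{}
We deduce the Theorem from a fact about the De Concini--Kac algebra $U$. For every root $\al$, the subalgebra $\bigoplus_n U_{n\al}$ is generated in degrees $0$ and $\pm\al$. Hence root strings are unbroken in \emph{every} simple graded $U$-module. For complex Lie algebras such convexity properties of supports are known, see [F] and [PS]. There the generation statement follows from $\mathfrak{sl}_2$-theory for the adjoint action. At a root of unity that theory works only on small modules, so we have to cut $\bigoplus_n U_{n\al}$ into small pieces.

The cutting is done by the following result. If a sum of roots equals $N\al$, and no proper partial sum is a multiple of $\al$, then $|N|\leq 6$, with better bounds outside $E_8$. Section 2 fixes notation and section 3 proves this result. Section 4 contains the generation theorem, and section 5 the application to $L(\la)$.

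\section{Notation and some known results}

\subsection{}
Let $\Phi$ be an irreducible root system with simple roots $\al_j$, positive roots $\Phi^+$, root lattice $Q$ and Weyl group $W$. Short roots have squared length $2$. Put $d_j=(\al_j,\al_j)/2$, and let $\ell_j$ be the order of $q^{2d_j}$. A dominant weight $\la$ is \emph{restricted} if $\langle\la,\al_j^\vee\rangle<\ell_j$ for all $j$. Since $\ell>d$, we have $\ell_j\geq2$ and
\begin{equation}\label{small}
|\langle\beta,\al_j^\vee\rangle|<\ell_j\qquad\text{for all roots }\beta\neq\pm\al_j .
\end{equation}
Outside type $G_2$ we define a number $c(\Phi)$ by
$$
\begin{array}{c|cccc}
\Phi & A_n,B_n,C_n,D_n & E_6 & F_4,\,E_7 & E_8\\ \hline
c(\Phi) & 2&3&4&6
\end{array}
$$
Excluding the pairs \eqref{excl} amounts to requiring
\begin{equation}\label{hyp}
\ell_j\geq c(\Phi)\qquad\text{for all }j .
\end{equation}

\subsection{}
We use the conventions of [J] for the quantized enveloping algebra over $\DQ(v)$ and its braid automorphisms $T_w$. Let
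$$R=\DZ\bigl[v^{\pm1},\ (v^{2s}-1)^{-1}\ (1\leq s\leq d)\bigr].$$
Let $U_R$ be the $R$-subalgebra generated by the $E_j,F_j,K_j^{\pm1}$. It has a triangular decomposition $U_R^-U_R^0U_R^+$. It is stable under the $T_w$, and under the anti-automorphism $\sigma$ that exchanges $E_j$ with $F_j$ and fixes $K_j$. The adjoint action is given by
$$\ad(E_j)x=E_jx-K_jxK_j^{-1}E_j,\qquad \ad(F_j)x=(F_jx-xF_j)K_j,$$
and multiplication is equivariant for it.

Sending $v$ to $q$ makes $k$ an $R$-algebra. We put $U=U_R\otimes_Rk$. This algebra is $Q$-graded, with components $U_\nu$, and it acts on every module for Lusztig's quantum group over $k$.

\subsection{}\label{pbw}
A total order on $\Phi^+$ is convex if each root $\ga+\ga'$ lies between $\ga$ and $\ga'$. Every convex order comes from a reduced expression of the longest element of $W$, see [Pa]. It therefore defines root vectors $X_\ga\in U_R^+$. We need two facts, see [LS] and [DP, \S9].
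\begin{enumerate}
\item For an interval $I$ of the order, the increasing monomials in the $X_\ga$, $\ga\in I$, form an $R$-basis of a subalgebra $U_R(I)$. So do the decreasing monomials. Moreover $U_R(\Phi^+)=U_R^+$.
\item If $\ga<\ga'$, then $X_\ga X_{\ga'}-v^{(\ga,\ga')}X_{\ga'}X_\ga\in U_R(I)$, where $I$ is the set of roots strictly between $\ga$ and $\ga'$.
\end{enumerate}

These facts are often stated over $\DQ(v)$. To see that they hold over $R$, recall that the ordered monomials in divided powers form an orthogonal basis of Lusztig's integral form [L2, 38.2 and 41.1]. Each of them pairs with the corresponding ordinary monomial to a unit of $R$. So the ordinary monomials span the dual lattice, which is closed under multiplication. Hence the coefficients in (2) lie in $R$, and (1) follows by straightening.

\subsection{}
Fix a simple root $\al_i$. We consider modules for the corresponding rank one quantum group, and identify its weights with integers.

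\begin{lemma}\label{rankone}
Let $Z=\HH^0(a_1)\otimes\dots\otimes\HH^0(a_s)$, where $\sum a_r=2N$ and $N\leq\ell_i$. Then for $n\geq2$
$$Z_{2n}=E_iZ_{2n-2},\qquad Z_{-2n}=F_iZ_{-2n+2}.$$
\end{lemma}

\begin{proof}
The module $Z$ has a filtration with quotients $\HH^0(2b)$, $b\leq N$, see [Par]. It suffices to treat one such quotient, and we may assume $b\geq n$. The weight spaces involved are one-dimensional. In the basis dual to the usual basis of the Weyl module, both maps are multiplication by $[b-n+1]_{q^{d_i}}$. This is non-zero, because $1\leq b-n+1\leq N-1<\ell_i$.
\end{proof}

\section{Sums of roots}

\subsection{}
Fix a root $\al$. A finite non-empty family of roots, with repetitions allowed, is \emph{minimal} if its sum lies in $\DZ\al$ and the sum of no proper non-empty subfamily does.

\begin{theorem}\label{roots}
Suppose $\Phi$ is not of type $G_2$. If a minimal family has sum $N\al$, then $|N|\leq c(\Phi)$.
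\end{theorem}

\begin{remark}
The bound is attained in types $E$ and $F$. Write the highest root as $\theta=\sum n_j\al_j$, and take $\al=\al_i$ with $n_i$ maximal. The family consisting of $\theta$ and $n_j$ copies of $-\al_j$ for each $j\neq i$ is minimal, and its sum is $n_i\al$.
\end{remark}

The proof occupies the rest of this section. We may assume $N>0$.

\subsection{}
Let $\Phi$ be classical, realized in $\DZ^n$ in the usual way. The absolute values of the coordinates of a root add up to at most $2$. If two members of the family have opposite signs in some coordinate, replace them by their sum. This is an element of $Q$ satisfying the same bound, and the condition on subfamilies persists.

When no further replacement is possible, all members are supported on the non-zero coordinates of $\al$. If $\al$ has one such coordinate, each member lies in $Q\cap\DR\al=\DZ\al$. There is then only one member, and $N\leq2$.

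Otherwise we may change signs so that $\al=e_1+e_2$. The members are then among $e_1+e_2,\ e_1,\ e_2,\ 2e_1,\ 2e_2$. Up to exchanging the coordinates, minimality leaves only
$$(e_1+e_2),\qquad(e_1,e_2),\qquad(2e_1,2e_2),\qquad(2e_1,e_2,e_2).$$
Again $N\leq2$.

\subsection{}
Now let $\Phi$ be of type $E$, and suppose that $N>c(\Phi)$. The family has at least $N$ members, so none of them is $\pm\al$. If two members have negative inner product, their sum is non-zero by minimality. It is therefore a root, and we replace the two members by it. So we may assume that all inner products between members are non-negative.

Let $S$ be the set of roots that occur, and let $m(x)\geq1$ be the multiplicity of $x\in S$. From $(x,N\al)\geq(x,x)$ we get
$$(x,\al)=1\qquad\text{for all }x\in S.$$

A \emph{relation of degree $n$} is a function $\rho:S\to\DZ$ with $\sum\rho(x)x=n\al$. Pairing with $\al$ gives $\sum\rho(x)=2n$. We call $\rho$ \emph{positive} if $\rho\geq0$ and $\rho\neq0$. By minimality,
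\begin{equation}\label{min}
\text{no positive relation $\rho$ of degree at most $c(\Phi)$ satisfies $\rho\leq m$.}
\end{equation}
If $\rho$ is positive of degree $n$, pairing with $x$ gives $2\rho(x)\leq n$. For $n\leq3$ this would give $\rho\leq 1\leq m$. Hence
\begin{equation}\label{four}
\text{every positive relation has degree at least $4$.}
\end{equation}

\subsection{}
For $C\subset S$, let $\Psi(C)$ be the root subsystem generated by $C$. Its root lattice is $\DZ C$, and it consists of all vectors of squared length $2$ in that lattice.

\begin{lemma}\label{list}
Suppose that $\al\in\DR C$ and that $\al$ has order $n\geq4$ modulo $\DZ C$. Then, up to automorphisms of $\Psi(C)$, one of the following holds.
$$
\begin{array}{c|c|c}
n&\Psi(C)&\text{projections of }\al\\ \hline
4&A_7A_1&(\omega_2,\omega_1)\\
4&D_5A_3&(\omega_5,\omega_1)\\
4&A_3A_3A_1&(\omega_1,\omega_1,\omega_1)\\
5&A_4A_4&(\omega_1,\omega_2)\\
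6&A_5A_2A_1&(\omega_1,\omega_1,\omega_1)
\end{array}
$$
In each case $\al$ generates $(Q\cap\DR C)/\DZ C$.
\end{lemma}

\begin{proof}
As $\pm\al\notin\Psi(C)$, the inner products of $\al$ with $\Psi(C)$ lie in $\{0,\pm1\}$. Each irreducible component meets $C$. So the projection of $\al$ to each component is conjugate to a non-zero minuscule weight. The squared lengths of these projections add up to $2$, and $n$ is the least common multiple of their orders modulo the root lattices.

In rank at most $8$, the minuscule weights of squared length less than $1$ are $\omega_1$ of $A_{a-1}$ and its dual. They have squared length $1-1/a$ and order $a$. Those of squared length $1$ have order $2$. The others are longer, of squared length at least $6/5$.

If there is one component, the weight is $\omega_4$ of $A_7$, a half-spin weight of $D_8$, or $\omega_3$ of $A_8$, so $n\leq3$.

If there are two components, the squared lengths are $1,1$, in which case $n=2$, or they are $1\mp1/a$ with $2\leq a\leq5$. The longer weight is then as follows.
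\begin{itemize}
\item For $a=2$ it is $\omega_2$ of $A_7$, or a weight of order $2$ in $A_5$, $D_6$ or $E_7$.
\item For $a=3$ it is a weight of order $3$ in $A_5$ or $E_6$.
\item For $a=4$ it is a half-spin weight of $D_5$.
\item For $a=5$ it is $\omega_2$ of $A_4$.
\end{itemize}

If there are three components, the squared lengths are either $\frac12,\frac12,1$, or $1-1/a_r$ with $\sum1/a_r=1$. The latter gives the triples $(3,3,3)$, $(4,4,2)$, $(6,3,2)$. Four components force type $A_1^4$. Keeping the cases with $n\geq4$ yields the table.

The lattices $\DZ C$ in the table have discriminants $16,16,32,25,36$. The index of $\DZ C$ in $Q\cap\DR C$ is a multiple of $n$, and its square divides the discriminant. So the index is $n$.
\end{proof}

\begin{lemma}\label{petersen}
The order of $\al$ modulo $\DZ S$ is at most $3$.
\end{lemma}

\begin{proof}
Suppose the order is $n\geq4$, and write $N=tn$. By Lemma \ref{list}, the components of $\Psi(S)$ have type $A$ or $D_5$. Comparing ranks, $n\leq c(\Phi)$. Fix a component, and let $\omega$ be the projection of $\al$ to it. The members of our family in that component add up to $tn\omega$. We claim that some of them add up to $n\omega$.

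If $\omega=\omega_j$ in $A_{a-1}$, the members are roots $e_b-e_c$ with $b\leq j<c$. They form a bipartite multigraph with degrees $tn(a-j)/a$ on one side and $tnj/a$ on the other. Both degrees are multiples of $t$. Split each vertex into vertices of degree $t$. By K\"onig's theorem a regular bipartite multigraph has a perfect matching, and this gives the required subfamily.

In $D_5$ the members are roots $e_b+e_c$, and they form a $2t$-regular multigraph on five vertices. By Petersen's theorem it has a $2$-regular spanning subgraph. Both theorems can be found in [LP].

Combining the components gives a positive relation $\rho\leq m$ of degree $n$, contrary to \eqref{min}.
\end{proof}

\subsection{}
The positive relations span a pointed polyhedral cone. We call the primitive generators of its edges \emph{circuits}. The relations supported on the support $C$ of a circuit are the multiples of that circuit. Hence $C$ is linearly independent, and the degree of the circuit is the order of $\al$ modulo $\DZ C$.

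Choose a circuit $\rho$ of maximal degree $n$, and let $C$ be its support. By \eqref{four}, Lemma \ref{list} applies to $C$. All its entries have rank at least $7$, so type $E_6$ is already settled. In types $E_7$ and $E_8$ we have $n\leq c(\Phi)$.

\begin{lemma}\label{edge}
Let $T\subset S\setminus C$ consist either of one element of $\DR C$, or of two elements outside $\DR C$ whose sum is in $\DR C$. Write
$$\sum_{x\in T}x\equiv j\al\pmod{\DZ C},\qquad 1\leq j\leq n.$$
Then $j\geq4$.
\end{lemma}

\begin{proof}
There is a relation $\tau$ of degree $j$, supported on $C\cup T$ and equal to $1$ on $T$. The relations supported on $C\cup T$ form a lattice with basis $\rho,\tau$. The positive ones span a two-dimensional face of our cone, and $\rho$ generates one edge of this face.

The other edge is generated by a circuit $\rho'=a\tau+b\rho$ with $a\geq1$. By the choice of $\rho$ we have $aj+bn\leq n$, so $b\leq0$. Then $a\tau=\rho'-b\rho$ is positive, and \eqref{four} gives $j\geq4$.
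\end{proof}

We now reach a contradiction for each of $n=4,5,6$.

\subsection{}
Let $n=4$. By Lemma \ref{edge}, every element of $S\cap\DR C$ lies in $\DZ C$.

Suppose $S\not\subset\DR C$. Then $\Phi=E_8$ and $\Psi(C)=A_3A_3A_1$. The lattice $Q\cap\DR C$ has discriminant $2$, so its orthogonal complement is spanned by a root $\beta$. Since $(\beta,\al)=0$, we have $\pm\beta\notin S$. Thus $(x,\beta)=\pm1$ for $x\in S\setminus\DR C$. Both signs occur, because $\sum m(x)(x,\beta)=0$. For $x,x'$ of opposite signs, Lemma \ref{edge} gives $x+x'\in\DZ C$. Therefore $\DZ S=\DZ C\oplus\DZ x$.

Whether or not $S\subset\DR C$, it follows that $\al$ has order $4$ modulo $\DZ S$. This contradicts Lemma \ref{petersen}.

\subsection{}
Let $n=5$. We use vectors $e_0,\dots,e_4$ and $f_1,\dots,f_5$ for the two factors $A_4$. They are the weights of the two standard representations, so each set has sum zero. We may assume $\al=e_0+f_1+f_2$. The roots of $\Psi(C)$ having inner product $1$ with $\al$ are
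$$\ga_a=e_0-e_a\quad(1\leq a\leq4),\qquad \delta_{bc}=f_b-f_c\quad(b\leq2<c).$$
The basis $C$ contains all the $\ga_a$, together with four $\delta_{bc}$ forming a tree. The values of $\rho$ on that tree have row sums $3$ and column sums $2$. After renumbering, the tree is therefore $\delta_{13},\delta_{14},\delta_{24},\delta_{25}$.

Let $S'=S\setminus\Psi(C)$. This set is non-empty by Lemma \ref{petersen}. By Lemma \ref{edge}, each $x\in S'$ is congruent to $-\al$. The shortest vectors in that class have squared length $2$. Those with $(x,\al)=1$ are
$$x_{ac}=-e_a-(f_3+f_4+f_5)+f_c\qquad(1\leq a\leq4,\ 3\leq c\leq5).$$
Let $M$ be the total multiplicity of $S'$, and put $M_c=\sum_am(x_{ac})$. Here $m$ is extended by zero outside $S$. Comparing coefficients in $\sum m(x)x=N\al$, we find an integer $t\geq1$ with $N=5t-M$ and
\begin{equation}\label{five}
m(\ga_a)+\sum_cm(x_{ac})=t,\qquad m(\delta_{1c})+m(\delta_{2c})=2t-M+M_c .
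\end{equation}

Put $y_{ac}=x_{ac}+\sum_{a'\neq a}\ga_{a'}$. Then
\begin{align*}
4\al&=y_{a4}+\delta_{13}+\delta_{14}+\delta_{24}+\delta_{25}\\
&=y_{a3}+2\delta_{13}+\delta_{24}+\delta_{25}\\
&=y_{a3}+\delta_{13}+\delta_{23}+\delta_{14}+\delta_{25}.
\end{align*}
By \eqref{min}, the first identity forces $M_4=0$. The other two show that $M_3>0$ forces $m(\delta_{13})+m(\delta_{23})=1$, that is, $M_5=2t-1$. Symmetrically, $M_5>0$ forces $M_3=2t-1$. Since $M>0$, we conclude that $M_3=M_5=2t-1$.

By \eqref{five}, the elements of $S'$ cannot all have the same index $a$. So $S'$ contains $x_{a3}$ and $x_{a'5}$ with $a\neq a'$. But then
$$3\al=x_{a3}+x_{a'5}+\sum_{a''\neq a,a'}\ga_{a''}+\delta_{13}+\delta_{25},$$
contrary to \eqref{four}.

\subsection{}
Let $n=6$. In the same way we use $e_0,\dots,e_5$, then $f_0,f_1,f_2$, then $g_0,g_1$ for the three factors, with $\al=e_0+f_0+g_0$. Only eight roots of $\Psi(C)$ have inner product $1$ with $\al$, so these make up $C$:
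$$\ga_a=e_0-e_a\ \ (1\leq a\leq5),\qquad\delta_b=f_0-f_b\ \ (b=1,2),\qquad\varepsilon=g_0-g_1.$$
The circuit $\rho$ has values $1,2,3$ on the three kinds of roots.

By Lemma \ref{edge}, each $x\in S\setminus C$ is congruent to $-\al$ or to $-2\al$. The shortest vectors in both classes have squared length $2$. Those with $(x,\al)=1$ are
$$-e_a-f_b-g_1\qquad\text{and}\qquad-e_a-e_{a'}-f_1-f_2,$$
where $a,a',b\neq0$ and $a\neq a'$. So there are sets $A_x\subset\{1,\dots,5\}$ and $B_x\subset\{1,2\}$, of the same size $1$ or $2$, such that
$$x-\sum_{a\in A_x}\ga_a-\sum_{b\in B_x}\delta_b-\varepsilon=-|A_x|\,\al .$$
Call this relation $\tau_x$. Subtracting the relations $m(x)\tau_x$ from $m$ leaves a relation supported on $C$. Hence
$$m=t\rho+\sum_{x\in S\setminus C}m(x)\tau_x$$
for an integer $t\geq1$.

Let $M$ be the total multiplicity of $S\setminus C$. Since $m(\ga_a)\geq1$, the elements $x$ with $a\in A_x$ have total multiplicity at most $t-1$. By \eqref{min} we do not have $\rho\leq m$, so either $m(\varepsilon)\leq2$ or some $m(\delta_b)\leq1$. Now $m(\varepsilon)=3t-M$ and $m(\delta_b)\geq2t-M$. In both cases $M\geq2t-1$. Consequently, for each $x\in S\setminus C$ there is an $x'$ with $A_x\cap A_{x'}=\emptyset$.

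For any such pair, $\rho'=\rho+\tau_x+\tau_{x'}$ is a positive relation of degree $6-|A_x|-|A_{x'}|$. By \eqref{four}, all the sets $A_x$ and $B_x$ are singletons. If $B_x\neq B_{x'}$, then $\rho'\leq1$, contrary to \eqref{min}. So $A_x\neq A_{x'}$ implies $B_x=B_{x'}$. As at least two different sets $A_x$ occur, all the $B_x$ are equal, say to $\{1\}$.

But then $m(\delta_2)=2t\geq2=\rho'(\delta_2)$, while all other values of $\rho'$ are at most $1$. This again contradicts \eqref{min}, and type $E$ is finished.

\subsection{}
Type $F_4$ remains. In Bourbaki's numbering, the quotient map
$$Q(E_7)\longrightarrow Q(E_7)/(\DZ\al_2+\DZ\al_5+\DZ\al_7)$$
sends the roots of $E_7$ onto $\Phi(F_4)\cup\{0\}$, see the tables in [T]. Lift $\al$ to a root $\tilde\al$ of $E_7$, and lift each member of the family to a root. Add copies of $\pm\al_2,\pm\al_5,\pm\al_7$ until the sum is $N\tilde\al$.

Split the enlarged family into minimal ones. Each of these projects to a subfamily of the original family with sum in $\DZ\al$. So one of them contains all the lifted members, and its sum is $N\tilde\al$. Hence $N\leq4$ by the case $E_7$. This completes the proof of Theorem \ref{roots}. \qed

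\section{Root strings in the quantum group}

\subsection{}
In this section we fix a simple root $\al=\al_i$. For $\nu=\sum n_j(\nu)\al_j$, put
$$\bar\nu=\sum_{j\neq i}n_j(\nu)\al_j,\qquad|\nu|=\sum_{j\neq i}n_j(\nu).$$
Choose a real linear form $f$ on $Q$ such that $f(\al)=0$ and the $f(\al_j)$, $j\neq i$, are linearly independent over $\DQ$. The \emph{slope} of a positive root $\ga\neq\al$ is $f(\ga)/|\ga|$. Two roots have the same slope exactly when their images $\bar\ga$ are proportional.

Order $\Phi^+$ as follows. Put $\al$ first, and the other roots by increasing slope. Break ties by decreasing $n_i(\ga)/|\ga|$. For a sum of two roots other than $\al$, both ratios are the same weighted average of those of the summands. Adding $\al$ preserves the slope and increases the second ratio. So the order is convex.

Let $c_1<\dots<c_t$ be the slopes that occur, and let $I_r$ be the interval of roots of slope $c_r$. Then $\{\al\}\cup I_r$ is the set of all positive roots in a plane. Its simple roots are $\al$ and one further root $\beta_r$. We put $a_r=-\langle\beta_r,\al^\vee\rangle$.

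\begin{lemma}\label{string}
The algebra $U_R(I_r)$ is generated by a graded $R$-module $Y_r$ with weights $\beta_r,\beta_r+\al,\dots,\beta_r+a_r\al$. This module is stable under $\ad(E_i)$ and $\ad(F_i)$, and $Y_r\otimes_Rk\cong\HH^0(a_r)$.
\end{lemma}

\begin{proof}
The linear form $f-c_r|\cdot|$ vanishes exactly on the roots in the plane of $\al$ and $\beta_r$. The roots on which it is positive, together with $\{\al\}\cup I_r$, form a positive system $w\Phi^+$. In it $\al=w\al_a$ and $\beta_r=w\al_b$ are simple.

The positive roots made negative by $w^{-1}$ are $I_1\cup\dots\cup I_{r-1}$. So the reduced expression belonging to our order begins with an expression for $ws_a$, and continues with $s_bs_a\cdots$ through $I_r$. Thus $U_R(I_r)=T_w(D')$, where $D'$ is generated by the root vectors other than $E_a$ for the rank two expression $s_as_bs_a\cdots$.

Let $Y$ be spanned by the elements $\ad(E_a)^nE_b$ with $0\leq n\leq a_r$. Let $D$ be the algebra generated by $Y$. We have $\ad(F_a)E_b=0$, and $\ad(E_a)^{a_r+1}E_b=0$ is a Serre relation. So $Y$ is stable under $\ad(E_a)$ and $\ad(F_a)$. By \eqref{small}, it specializes to the simple module $\HH^0(a_r)$.

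The algebra $D'$ contains $E_b$, and it is stable under $\ad(E_a)$ by \ref{pbw}(2). So $D\subset D'$. The algebra generated by $E_a$ and $E_b$ equals $\sum_nE_a^nD$, and by \ref{pbw}(1) it also equals $\bigoplus_nE_a^nD'$. Hence $D=D'$.

Finally, $T_w$ takes $E_a,F_a,K_a$ to $E_i,F_i,K_i$, see [J, 8.20]. So $Y_r=T_w(Y)$ has the required properties.
\end{proof}

\subsection{}
From now on $Y_r$ denotes the image of this module in $U$. A product of the spaces $Y_r$, taken in any order, has \emph{type} $m=(m_1,\dots,m_t)$ if $Y_r$ occurs $m_r$ times. Let $P(m)$ be the sum of all products of type $m$, and put $\delta(m)=\sum m_r\bar\beta_r$. We order types lexicographically. Let $P(<m)$ be the sum of the $P(m')$ with $m'<m$ and $\delta(m')=\delta(m)$.

\begin{lemma}\label{exchange}
If $m=m^{(1)}+m^{(2)}$, then
$$P(m)\subset P(m^{(1)})P(m^{(2)})+P(<m).$$
\end{lemma}

\begin{proof}
The lexicographic order is compatible with addition. So it suffices to show, for $r<s$, that $Y_rY_s$ and $Y_sY_r$ agree modulo products of smaller type.

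Both spaces lie in the image of $U_R(I_r\cup\dots\cup I_s)$. By \ref{pbw}(1) and Lemma \ref{string}, this image is spanned by the products $Y_r^{n_r}\cdots Y_s^{n_s}$. It is also spanned by the products in the opposite order. Only those with $\sum n_u\bar\beta_u=\bar\beta_r+\bar\beta_s$ matter.

Apply the form $c_s|\cdot|-f$ to this equation. The form is positive on $\beta_u$ for $u<s$, and zero on $\beta_s$. So either $n_r=0$, and the type is smaller, or $n_r=n_s=1$ and all other $n_u$ vanish.
\end{proof}

\subsection{}
We also need strings in the negative part. For $x$ of weight $\nu$, put $x^-=\sigma(x)K_\nu$. The formulas for the adjoint action give
$$(\ad(E_i)x)^-=-q^{(\al,\nu)}\ad(F_i)x^-,\qquad(\ad(F_i)x)^-=-q^{(\al,\al-\nu)}\ad(E_i)x^-.$$
So the elements $x^-$, for weight vectors $x\in Y_r$, span an adjoint submodule $Y_r^-$. Like $Y_r$, it is an image of $\HH^0(a_r)$.

\subsection{}
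We can now prove the generation theorem.

\begin{theorem}\label{generation}
For every root $\al$, the algebra $\bigoplus_{n\in\DZ}U_{n\al}$ is generated by $U_{-\al}$, $U_0$ and $U_\al$.
\end{theorem}

\begin{proof}
Since $T_w(U_\nu)=U_{w\nu}$, we may assume $\al=\al_i$. Let $B$ be the subalgebra generated by the three spaces. It contains $E_i$, $F_i$ and $U^0$, so it is stable under $\ad(E_i)$ and $\ad(F_i)$.

Define the \emph{size} of a word in the generators of $U$ to be the number of its letters $E_j$ with $j\neq i$. We show by induction on the size that all words with weight in $\DZ\al$ belong to $B$. This is clear for size zero.

Write $U^\pm[\delta]$ for the sum of the spaces $U^\pm_{\pm\nu}$ with $\bar\nu=\delta$. Moving the letters $F_j$ to the left does not increase the size. So we must prove
$$U^-[\delta]\,U^+[\delta]\subset B,$$
assuming the claim for sizes less than $|\delta|$.

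By \ref{pbw}(1) and Lemma \ref{string}, $U^+[\delta]$ is the sum of the spaces $P(m)E_i^n$ with $\delta(m)=\delta$. Applying $\sigma$ gives the corresponding description of $U^-[\delta]$. It is thus enough to prove
\begin{equation}\label{goal}
\sigma(P(m'))\,P(m)\subset B\qquad\text{whenever }\delta(m')=\delta(m)=\delta.
\end{equation}
There are finitely many such pairs $(m',m)$, and we use a second induction on them in the lexicographic order.

Consider the family consisting of $m_r$ copies of $\beta_r+a_r\al$ and $m'_r$ copies of $-\beta_r$, for all $r$. Its sum is $N\al$ for some integer $N$. Pairing with $\al^\vee$ gives
\begin{equation}\label{top}
2N=\sum_r(m_r+m'_r)a_r .
\end{equation}

Suppose first that the family is not minimal. Then $m$ and $m'$ each split into two parts, with the same weights $\delta_1,\delta_2$, both non-zero. By Lemma \ref{exchange} and the second induction, \eqref{goal} follows from
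$$U^-[\delta_1]\,U^-[\delta_2]\,U^+[\delta_1]\,U^+[\delta_2]\subset B.$$
To prove this, commute the two middle factors. The terms involving a commutator $[E_j,F_j]$ with $j\neq i$ have smaller size, so they lie in $B$. The remaining terms lie in
$$\bigl(U^-[\delta_1]U^+[\delta_1]\bigr)\,U^0\,\bigl(U^-[\delta_2]U^+[\delta_2]\bigr).$$
Both bracketed factors are in $B$ by the first induction.

Suppose next that the family is minimal. We claim that $N\leq\ell_i$. Outside type $G_2$ this follows from Theorem \ref{roots} and \eqref{hyp}. In type $G_2$ there is a single slope, so minimality forces $m=m'=(1)$. Then $N=a_1<\ell_i$ by \eqref{small}.

Up to factors from $U^0$, the left hand side of \eqref{goal} is spanned by products of the spaces $Y_r^-$ and $Y_r$, taken $m'_r$ and $m_r$ times. Let $Z$ be one such product. Multiplication is equivariant, so $Z$ is a quotient of a tensor product of modules $\HH^0(a_r)$. By \eqref{top}, Lemma \ref{rankone} applies. It shows that $Z$ is generated under $\ad(E_i)$ and $\ad(F_i)$ by its components in $U_{-\al}$, $U_0$ and $U_\al$. Hence $Z\subset B$, which completes both inductions.
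\end{proof}

\section{The weights of the simple modules}

\subsection{}
Consider $U$-modules $M=\bigoplus M_\mu$ graded by a coset of $Q$. We call $M$ \emph{graded simple} if its only graded submodules are $0$ and $M$. No finiteness or integrability condition is imposed.

\begin{theorem}\label{unbroken}
Let $M$ be graded simple and let $\al$ be a root. If $M_{\mu+a\al}\neq0$ and $M_{\mu-b\al}\neq0$ for integers $a,b>0$, then $M_\mu\neq0$.
\end{theorem}

\begin{proof}
By simplicity, $U_{-(a+b)\al}M_{\mu+a\al}=M_{\mu-b\al}$. By Theorem \ref{generation}, the space $U_{-(a+b)\al}$ is spanned by products of elements of degrees $0$ and $\pm\al$. The action of each such product on $M_{\mu+a\al}$ factors through $M_\mu$.
\end{proof}

\subsection{}
The next Lemma is a form of the quantum Curtis theorem, see [L1] and [AW]. We include the proof, since we allow even $\ell$.

\begin{lemma}\label{curtis}
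If $\la$ is restricted, then $L(\la)$ is a graded simple $U$-module.
\end{lemma}

\begin{proof}
Let $v_\la$ be a highest weight vector. The vector $F_i^{(n)}v_\la$ vanishes for $n\geq\ell_i$, and it lies in $U^-v_\la$ for $n<\ell_i$.

For $j\neq i$, the higher Serre relations [L2, 7.1] express $F_i^{(n)}F_j$ as a $\DZ[v^{\pm1}]$-combination of the elements
$$F_i^{(r)}F_jF_i^{(n-r)},\qquad 0\leq r\leq-\langle\al_j,\al_i^\vee\rangle .$$
Here $F_i^{(r)}$ is a scalar multiple of $F_i^r$, by \eqref{small}. Induction on the length of a word now shows that $U^-v_\la$ is stable under all $F_i^{(n)}$. Thus $L(\la)=U^-v_\la$.

The module $L(\la)$ carries a non-degenerate form which is contravariant for $\sigma$, and distinct weight spaces are orthogonal. A non-zero weight vector $u$ pairs non-trivially with $yv_\la$ for some homogeneous $y\in U^-$. Then $\sigma(y)u$ is a non-zero multiple of $v_\la$, so $u$ generates $L(\la)$.
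\end{proof}

\subsection{}
The Theorem of the introduction now follows.

\begin{theorem}\label{main}
Let $k$ be any field. Assume that $\ell>d$ and that we are not in one of the cases \eqref{excl}. If $\la$ is restricted, the set of weights of $L(\la)$ is $\Pi(\la)$.
\end{theorem}

\begin{proof}
The set of weights of $L(\la)$ is $W$-stable, and its highest element is $\la$. By Lemma \ref{curtis} and Theorem \ref{unbroken}, it contains with each weight $\mu$ the whole string from $\mu$ to $s_\al\mu$, for every root $\al$. It is thus a saturated set of weights with highest weight $\la$. The only such set is $\Pi(\la)$, see [H, 13.4].
\end{proof}

\subsection{}
We close with three consequences, keeping the assumptions on $\ell$.

\begin{corollary}
Suppose that $q$ has odd order, prime to $3$ in type $G_2$. Write a dominant weight as $\la=\la^0+\ell\la^1$ with $\la^0$ restricted.
\begin{enumerate}
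\item In characteristic zero, the set of weights of $L(\la)$ is $\Pi(\la^0)+\ell\,\Pi(\la^1)$.
\item In characteristic $p>d$, write $\la^1=\sum_rp^r\mu^r$ with each $\mu^r$ $p$-restricted. Then the set of weights of $L(\la)$ is $\Pi(\la^0)+\ell\sum_rp^r\,\Pi(\mu^r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By [L1] and [AW], $L(\la)$ is the tensor product of $L(\la^0)$ with the Frobenius twist of the simple module of highest weight $\la^1$ for the algebraic group over $k$. Apply Theorem \ref{main} to the first factor. In characteristic $p$, apply Steinberg's theorem and [Pr] to the second.
\end{proof}

\begin{corollary}
Let $\la$ be restricted, and let $\mu<\la$ be dominant. Then
$$[\HH^0(\la):L(\mu)]<\dim\HH^0(\la)_\mu .$$
In particular $\HH^0(\la)$ is simple if all its weight spaces are one-dimensional.
\end{corollary}

\begin{proof}
Each composition factor $L(\mu)$ contributes one dimension to the $\mu$-weight space. By Theorem \ref{main}, $L(\la)$ contributes at least one more.
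\end{proof}

\begin{corollary}
Consider the Hecke algebra of the symmetric group $S_n$ over $k$, with parameter $q^2$ of order $\ell\geq2$. Let $\la$ be a partition of $n$ with all $\la_r-\la_{r+1}<\ell$. For a partition $\mu$ of $n$, the Young module $Y^\la$ is a direct summand of the permutation module $M^\mu$ if and only if $\la$ dominates $\mu$.
\end{corollary}

\begin{proof}
The multiplicity of $Y^\la$ in $M^\mu$ is the dimension of the $\mu$-weight space of the simple module $L(\la)$ for quantum $GL_n$, see [D, 4.4]. Apply Theorem \ref{main} in type $A_{n-1}$.
\end{proof}

\end{document}
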